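# Sharp degree bounds and Betti numbers for multiview ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Pryhuber and Thomas proved that the multiview ideal of pinhole cameras in $\mathbb P^3$ with distinct centres is generated by bifocal and trifocal polynomials. We prove a sharp degree bound for arbitrary linear cameras, in any dimension and over any field. In particular, bifocals and trifocals suffice for every arrangement of pinhole cameras in every $\mathbb P^d$, and we count the minimal generators. For pairwise disjoint centres of any dimension, we determine exactly when quadrifocals are needed. In the classical setting we compute all multigraded Betti numbers, provided that no five centres are collinear and no eight are coplanar.

## 1. Introduction

### Setting

Let $V$ be a vector space of dimension $d+1$ over a field $\Bbbk$. A *camera* is a surjection $A_i:V\to U_i=V/K_i\ne0$. Its *centre* is $\mathbb P(K_i)$, and it is a *pinhole camera* if $\dim K_i=1$. Given $n$ cameras, put $W_i=U_i^*\subseteq V^*$. For $\sigma\subseteq[n]$ put $K_\sigma=\bigcap_{i\in\sigma}K_i$, with $K_\emptyset=V$.

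Let $S=\operatorname{Sym}(W_1\oplus\dots\oplus W_n)$, with its $\mathbb Z^n$-grading and homogeneous maximal ideal $\mathfrak m$. The *multiview ideal* $M$ is the kernel of
$$S\to \operatorname{Sym}(V^*)[t_1,\dots,t_n],\qquad W_i\ni w\mapsto wt_i .$$
Its formation commutes with field extension, so we take $\Bbbk$ algebraically closed. Then $M$ is the vanishing ideal of the image of $\mathbb P(V)\dashrightarrow\prod\mathbb P(U_i)$.

Identify subsets of $[n]$ with squarefree multidegrees. Let $\mu_\sigma=\dim(M/\mathfrak mM)_\sigma$ be the number of minimal generators of multidegree $\sigma$. It depends only on the cameras in $\sigma$.

Let $x_i$ be the column of coordinates on $U_i$. The *$\sigma$-focals*, for $\sigma=\{i_1,\dots,i_s\}$, are the minors of size $s+\dim V/K_\sigma$ of
$$\begin{pmatrix}A_{i_1}&x_{i_1}&&\\ \vdots&&\ddots&\\ A_{i_s}&&&x_{i_s}\end{pmatrix}.\tag{1}$$
Let $H^s$ be the ideal generated by the $\sigma$-focals with $|\sigma|=s$. For $s=2,3,4$ these polynomials are the bifocals, trifocals and quadrifocals.

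### Previous results

For pinhole cameras in $\mathbb P^3$ the following is known.

- Aholt, Sturmfels and Thomas [AST] showed that the focals of degree at most 4 form a universal Gröbner basis for generic cameras. They computed the Hilbert function for distinct centres. For centres in linearly general position they found $\binom n2+\binom n3$ minimal generators. Duff, Kendrick and Thomas [DKT] extended the Gröbner basis theorem to unknown cameras.
- Agarwal, Pryhuber and Thomas [APT] proved that $M=H^2+H^3$ for distinct centres. This is the theorem we improve.
- Bråtelund [Br, Prop. 5.6] showed that three distinct centres contribute three cubic generators if they are collinear, and one otherwise.

Ardila and Boocher [AB] computed the Betti numbers of another family of multiview ideals, those of closures of linear spaces in $(\mathbb P^1)^n$. For arbitrary cameras we have the following theorem, which we shall use.

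**Theorem 0** (Li [Li]; see also Conca, De Negri and Gorla [CDG]). *For every arrangement, $M=H^2+\dots+H^n$.*

Laplace expansion then gives generation in degrees at most $\min(n,d+1)$. I know of no better general bound in the literature, and of no computation of the higher Betti numbers for $n$ pinhole cameras, even generic ones.

### New results

**Theorem A.** *For every arrangement, if $\mu_\sigma\neq0$ then*
$$|\sigma|\le 2|\tau|+\dim K_\tau-\dim K_\sigma\qquad\text{for all }\tau\subseteq\sigma .$$
*In particular:*

1. *If $\dim K_i\le c$ for all $i$, then $M=H^2+\dots+H^{c+2}$.*
2. *If no $h$ centres have a common point, then $M=H^2+\dots+H^{2h}$.*

*The first bound is attained for all $0\le c\le d-1$, and the second for every $h\geq1$.*

Neither bound depends on $d$ or $n$. The theorem of [APT] is the case $d=3$, $c=1$, with distinct centres.

**Theorem B.**

1. *For every arrangement, $\mu_{\{i,j\}}=\binom{\dim (W_i\cap W_j)}2$.*
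2. *For any three cameras, with $\{i,j,k\}=\{1,2,3\}$, put*
$$f=\dim (W_1\cap W_2\cap W_3),\qquad y_i=\dim(W_j\cap W_k)-f,\qquad y=y_1+y_2+y_3,$$
$$z=\textstyle\sum_i\dim W_i-\dim(W_1+W_2+W_3)-2f-y .$$
*Then*
$$\mu_{\{1,2,3\}}=y_1y_2y_3+z\Big(y_1y_2+y_1y_3+y_2y_3+fy+\tbinom{f+1}2\Big)+\tbinom z2(y+2f)+\tbinom z3 .$$
3. *Suppose the centres are pairwise disjoint. Then $M=H^2+H^3+H^4$. Moreover, $M=H^2+H^3$ if and only if no linear $\mathbb P^3\subseteq\mathbb P(V)$ meets four of the centres in lines.*

**Corollary.** *For arbitrary pinhole cameras in $\mathbb P^d$, the minimal generators of $M$ are counted by the following table, and there are no others.*

| Set of cameras | Minimal generators |
|---|---|
| two with equal centres | $\binom d2$ bifocals |
| two with distinct centres | $\binom{d-1}2$ bifocals |
| three with noncollinear centres | $1$ trifocal |
| three with distinct collinear centres | $\binom d2$ trifocals |

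The last theorem passes from generators to the whole resolution. Put $\beta_{i,m}=\dim\operatorname{Tor}_i^S(S/M,\Bbbk)_m$. Regarding $\binom xr$ as a polynomial in $x$, define
$$\psi(a,b)=\sum_{t=0}^a(-1)^t\binom at3^{a-t}\binom{b-t-1}3=\sum_{r=0}^3\binom ar2^{a-r}\binom{b-1-r}{3-r}.$$
For $b\ge3$ put $\gamma(a,b)=\psi(a,b)$. For $b\le2$ put $\gamma(a,b)=0$ if $a<a_b$, and $\gamma(a,b)=\psi(a,b)+P_b(a)$ if $a\ge a_b$, where:

| $b$ | $a_b$ | $P_b(a)$ |
|---|---|---|
| 2 | 6 | $2\binom a4+2\binom a3+\binom a2$ |
| 1 | 9 | $10\binom a5+4\binom a3-2a$ |
| 0 | 11 | $30\binom a6-20\binom a5+22\binom a4-8\binom a3-6a+3$ |

Call a set of distinct points of $\mathbb P^3$ *admissible* if no five are collinear and no eight are coplanar.

**Theorem C.** *Let $\Bbbk=\mathbb C$, and consider pinhole cameras in $\mathbb P^3$ with distinct centres. For $m\neq0$, we have $\beta_{i,m}=0$ unless $m\in\{0,1,2\}^n$ and $|m|-i\in\{1,2,3\}$. For such $m$, let $I=\{i:m_i=1\}$, $J=\{i:m_i=2\}$, $a=|I|$ and $b=|J|$.*

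1. *$\beta_{|m|-1,m}$ equals $a-1$ if $b=0$ and the centres in $I$ are collinear. Otherwise it is $0$.*
2. *$\beta_{|m|-2,m}=a2^{a-1}-\psi(a,b)+\beta_{|m|-1,m}+\beta_{|m|-3,m}$.*
3. *If the centres in $I$ are admissible, then $\beta_{|m|-3,m}=\gamma(a,b)$.*

*If $n\ge9$ and the set of all centres is not admissible, then $\beta_{|m|-3,m}\ne\gamma(a,b)$ for some $m$.*

This determines every Betti number of an admissible arrangement. For example, four cameras with no three centres collinear have the minimal resolution
$$0\to S(-7)^4\oplus S(-8)\to S(-6)^{30}\to S(-5)^{56}\to S(-4)^{40}\to S(-2)^6\oplus S(-3)^4\to S .$$
We do not determine $\beta_{|m|-3,m}$ when $I$ is inadmissible.

## 2. Proof of Theorem A

Fix $\sigma$ with $s=|\sigma|\ge2$. Put
$$Q=\operatorname{coker}\Big(V\to\bigoplus_{i\in\sigma}U_i\Big),\qquad E=Q^*=\Big\{(w_i)\in\bigoplus_{i\in\sigma}W_i:\ \sum w_i=0\Big\}.$$
Let $\bar U_i$ be the image of $U_i$ in $Q$. Its annihilator $E_i\subseteq E$ consists of the tuples with $w_i=0$. Thus $E_i$ is the space $E$ attached to $\sigma\setminus i$.

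Constant row and column operations turn the first block column of (1) into an identity matrix bordered by zeros. Hence the $\sigma$-focals span the same space as the $s$-minors of the matrix whose columns are the images of the $x_i$ in $Q$. This space is the image of
$$\delta:\Lambda^sE\to\bigotimes_{i\in\sigma}W_i=S_\sigma,\qquad e^1\wedge\dots\wedge e^s\mapsto\det(e^r_i)_{r,i}.$$
The transpose of $\delta$ is the wedge product $\bigotimes U_i\to\Lambda^sQ$.

For a subspace $N\subseteq Q$, let $(N)$ be the ideal it generates in the exterior algebra $\Lambda Q$. In any basis of $Q$ containing a basis of $N$, the power $(N)^r$ is spanned by the monomials with at least $r$ factors in $N$. We use this description also for $r\le0$. Define
$$\Omega=\Lambda^sQ\cap\bigcap_{i\in\sigma}(\bar U_i)^2 .$$

**Lemma 1.** *$\mu_\sigma\le\dim\Omega$.*

*Proof.* By Theorem 0, $\delta$ induces a surjection $\Lambda^sE\to(M/\mathfrak mM)_\sigma$. Let $\delta_i$ be the map $\delta$ for $\sigma\setminus i$. For $e\in E$ and $\eta\in\Lambda^{s-1}E_i$, expansion along column $i$ gives
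$$\delta(e\wedge\eta)=\pm e_i\,\delta_i(\eta)\in\mathfrak mM.\tag{2}$$
So the surjection kills $\sum_iE\wedge\Lambda^{s-1}E_i$.

Choose a basis of $Q$ containing a basis of $\bar U_i$. In the dual basis, $E\wedge\Lambda^{s-1}E_i$ is spanned by the monomials with at most one factor outside $E_i$. Its annihilator is therefore $\Lambda^sQ\cap(\bar U_i)^2$. Hence $\sum_iE\wedge\Lambda^{s-1}E_i=\Omega^\perp$. ∎

**The bound.** Suppose $\mu_\sigma\neq0$, and choose $0\ne\omega\in\Omega$. For $\tau\subseteq\sigma$ we have
$$\ker\Big(\bigoplus_{i\in\sigma\setminus\tau}U_i\to Q\Big)\cong K_\tau/K_\sigma .\tag{3}$$
Order $\sigma\setminus\tau$. For each $i$ in this set, let $N_i\subseteq\bar U_i$ be a complement to the intersection of $\bar U_i$ with the sum of the preceding $\bar U_j$. Let $\kappa_i$ be its codimension in $\bar U_i$. The sum of the $N_i$ is direct, and (3) gives $\sum\kappa_i\le\dim K_\tau/K_\sigma$.

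An exterior monomial has no repeated factor, so $(\bar U_i)^2\subseteq(N_i)^{2-\kappa_i}$. Take a basis of $Q$ containing bases of all the $N_i$. Every monomial of $\omega$ has at least $2-\kappa_i$ factors in $N_i$, for each $i\in\sigma\setminus\tau$. Counting factors gives
$$s\ge 2(s-|\tau|)-\dim K_\tau/K_\sigma ,$$
which is the asserted inequality. Statements 1 and 2 follow from Theorem 0 on taking $|\tau|=1$ and $|\tau|=h$.

**Sharpness of 1.** Let $n=c+2$ and $V^*=\langle v_1,\dots,v_n\rangle\oplus Y$. Put $W_i=\langle v_i,v_{i+1}\rangle\oplus Y$, with indices modulo $n$. Then $\dim K_i=c$ and $M$ is a toric ideal. Exactly two monomials of $S$ map to $\prod_i v_it_i$, corresponding to the two perfect matchings of a $2n$-cycle. They are coprime, so $\mathfrak mM$ is zero in that toric degree. Their difference is a minimal generator of degree $c+2$.

**Sharpness of 2.** Take $2h$ general cameras $\mathbb P^{2h-1}\dashrightarrow\mathbb P^1$. No $h$ centres meet. For $|\sigma|<2h$ we have $\dim Q=\max(0,2|\sigma|-2h)<|\sigma|$, so there are no nonzero $\sigma$-focals. But $M\ne0$ for dimension reasons. ∎

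## 3. Proof of Theorem B

### Pairs

For $\sigma=\{i,j\}$ we have $E\cong W_i\cap W_j$, and $\delta$ is the standard injection $\Lambda^2E\to E\otimes E\subseteq W_i\otimes W_j$, up to sign. Since $M$ contains no linear forms, statement 1 follows.

### Triples

Let $\sigma=\{1,2,3\}$. Let $E^0\subseteq E$ consist of the triples with all entries in $W_1\cap W_2\cap W_3$. It has dimension $2f$, and its three subspaces $E^0\cap E_i$ are pairwise complementary. Choose a complement of $E^0\cap E_i$ in $E_i$. It has dimension $y_i$.

A relation $(0,u,-u)+(-v,0,v)+(w,-w,0)=0$ forces $u=v=w$. So the kernel of $E_1\oplus E_2\oplus E_3\to E$ has dimension $f$, and its image has dimension $2f+y$. Thus $E^0$ and the three complements are independent, and their sum has codimension $z$ in $E$. Choosing a complement to this sum and dualizing, we get
$$Q=Z\oplus Y_1\oplus Y_2\oplus Y_3\oplus G,\qquad \bar U_i=Z\oplus Y_j\oplus Y_k\oplus F_i .$$
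Here $\dim Z=z$, $\dim Y_i=y_i$, and $F_1,F_2,F_3$ are pairwise complementary $f$-dimensional subspaces of $G$.

The space $\Omega$ is graded by the degrees in these five summands. Membership in $(\bar U_i)^2$ says that at most one of the three factors lies outside $\bar U_i$. In particular, each $Y_i$ occurs at most once. We sort by the degree in $G$.

- **Degree 0.** We get $\Lambda^3Z$, the spaces $\Lambda^2Z\wedge Y_i$ and $Z\wedge Y_i\wedge Y_j$ for $i\neq j$, and $Y_1\wedge Y_2\wedge Y_3$.
- **Degree 1.** A factor in $Y_i$ forces the $G$-factor into $F_i$. We get $\Lambda^2Z\wedge G$ and the spaces $Z\wedge Y_i\wedge F_i$.
- **Degree 2.** A factor in $Y_i$ would force two $G$-factors into $F_i$ and one into $F_j$, which is impossible. We get $Z\wedge\Gamma$, where $\Gamma=\Lambda^2G\cap(F_1)\cap(F_2)\cap(F_3)$. This is the kernel of the surjection $F_1\wedge F_2\to\Lambda^2(G/F_3)$, so $\dim\Gamma=\binom{f+1}2$.
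- **Degree 3.** Two factors would lie in $F_1$ and two in $F_2$, which is impossible.

Hence $\dim\Omega$ is the number in statement 2. Every listed summand lies in $\bar U_1\wedge\bar U_2\wedge\bar U_3=(\ker\delta)^\perp$, so $\ker\delta\subseteq\Omega^\perp$.

It remains to prove equality in Lemma 1. Suppose that $\eta\in\Lambda^3E$ satisfies
$$\delta(\eta)\in(\mathfrak mM)_\sigma=\sum_iW_i\,\delta_i(\Lambda^2E_i).$$
Let $W_i'$ be the image of $E\to W_i$, and choose projections $W_i\to W_i'$. The induced substitution fixes all bifocals and trifocals of these three cameras. Applying it and using (2) gives
$$\delta(\eta)\in\sum_iW_i'\,\delta_i(\Lambda^2E_i)=\delta(\Omega^\perp).$$
Thus $\eta\in\Omega^\perp+\ker\delta=\Omega^\perp$, and $\mu_\sigma=\dim\Omega$.

### Disjoint centres

Theorem A with $h=2$ gives $M=H^2+H^3+H^4$. We may now assume $n=4$ and $\sigma=[4]$. We must show that $\mu_\sigma\ne0$ if and only if some four-dimensional $V'\subseteq V$ meets each $K_i$ in dimension two.

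Suppose $\mu_\sigma\ne0$, and take $0\ne\omega\in\Omega$. By (3), $U_i\oplus U_j$ embeds in $Q$ for all $i\ne j$. Hence $\omega\in\Lambda^2U_i\wedge\Lambda^2U_j$. Let $Q_0$ be the image of the contraction $\Lambda^3Q^*\to Q$ defined by $\omega$. It has dimension at least 4. Since $\omega$ is bihomogeneous with respect to $U_i\oplus U_j$, the spaces $N_i=Q_0\cap U_i$ satisfy $Q_0=N_i\oplus N_j$ for all $i\neq j$.

We can therefore write $Q_0=N\oplus N$, with $N_1$ and $N_2$ the summands, $N_3$ the diagonal, and $N_4$ the graph of an endomorphism $\Theta$. As $\Bbbk$ is algebraically closed, $\Theta$ has a two-dimensional invariant subspace $N'$. Then $Q'=N'\oplus N'$ meets the $U_i$ in pairwise complementary two-dimensional spaces $U_i'$. Put
$$V'=\ker\Big(\bigoplus U_i'\to Q'\Big)\subseteq\ker\Big(\bigoplus U_i\to Q\Big)=V .$$
Then $\dim V'=4$, and $V'\cap K_i=\ker(\bigoplus_{j\ne i}U_j'\to Q')$ has dimension two.

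Conversely, suppose $V'$ is given. Restrict the cameras to $V'$, and mark the associated objects with primes. The restriction map $S\to S'$ sends $M$ into $M'$. The restricted cameras give a map $\mathbb P^3\dashrightarrow(\mathbb P^1)^4$ with skew centres. As in the proof of sharpness above, $M'$ has no nonzero bifocals or trifocals, but has a nonzero quadrifocal $q$.

Since $V'=K_1'\oplus K_2'$, we have
$$(V'+K_1)\cap(V'+K_2)=(K_1\oplus K_2')\cap(K_1'\oplus K_2)=V'.$$
So any $v\in V$ whose image lies in $\bigoplus U_i'$ belongs to $V'$. This says that $Q'\to Q$ is injective, so $E\to E'$ is surjective. Hence $q$ lifts to an element of $M_\sigma$. The lift is not in $\mathfrak mM$, because $q\notin\mathfrak m'M'$. ∎

**Proof of the Corollary.** Theorem A leaves only pairs and triples. For a pair, $\dim (W_i\cap W_j)$ is $d$ or $d-1$. For a noncollinear triple, $y_1=y_2=y_3=1$ and $z=0$. For a distinct collinear triple, $f=d-1$, $y=0$ and $z=1$. If $K_1=K_2$, then $y_1=z=0$. Now apply Theorem B. ∎

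## 4. Proof of Theorem C

### 4.1. Reduction to sheaf cohomology

We use the kernel bundle method of Green and Lazarsfeld (see [La]) in multigraded form. Write $K_i=\langle p_i\rangle$ and $R=S/M$. Let $X$ be the blow-up of $\mathbb P^3$ at the centres, with exceptional planes $D_i$. Put $L_i=\mathcal O(1)(-D_i)$, where $\mathcal O(1)$ is pulled back from $\mathbb P^3$. Define rank two bundles $\mathcal E_i$ by
$$0\to\mathcal E_i\to W_i\otimes\mathcal O_X\to L_i\to0 .$$

Let $\mathfrak p_i\subset\operatorname{Sym}V^*$ be the ideal generated by $W_i$. For $u\in\mathbb N^n$, the derived pushforward of $L^u=\bigotimes L_i^{u_i}$ to $\mathbb P^3$ is the ideal sheaf of $\prod\mathfrak p_i^{u_i}$, twisted by $|u|$. Conca and Herzog [CH] proved that a product of $r$ nonzero ideals generated by linear forms has regularity $r$. Hence $H^0(X,L^u)=\prod W_i^{u_i}=R_u$, and the higher cohomology of $L^u$ vanishes.

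Tensor together the resolutions
$$0\to\Lambda^{m_i}\mathcal E_i\to\Lambda^{m_i}W_i\otimes\mathcal O_X\to\Lambda^{m_i-1}W_i\otimes L_i\to\dots\to L_i^{m_i}\to0 .$$
The result is an acyclic resolution of $\mathcal F=\bigotimes_i\Lambda^{m_i}\mathcal E_i$. Its global sections form the degree $m$ part of the Koszul complex of $R$. Therefore
$$\beta_{|m|-q,m}=h^q(X,\mathcal F).\tag{4}$$
This vanishes if some $m_i\ge3$ or if $q>3$. It also vanishes for $q=0$ and $m\ne0$, since $M$ contains no linear forms. This proves the first assertion.

From now on $m\in\{0,1,2\}^n$, so that $\mathcal F=\bigotimes_{I}\mathcal E_i\otimes\bigotimes_JL_i^{-1}$. This bundle has the right resolution
$$\bigotimes_{i\in I}[\,W_i\otimes\mathcal O_X\to L_i\,]\otimes\bigotimes_{i\in J}L_i^{-1}.\tag{5}$$
Each $T\subseteq I$ of size $t$ contributes, in cohomological degree $t$, a sum of $3^{a-t}$ copies of
$$\mathcal O(t-b)\Big(-\sum_{i\in T}D_i+\sum_{i\in J}D_i\Big).$$
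The derived pushforward of this line bundle is $\mathcal I_T(t-b)$, where $\mathcal I_T$ is the ideal sheaf of the centres in $T$. Thus
$$\chi(\mathcal F)=\sum_t(-1)^t\binom at3^{a-t}\left[\binom{t-b+3}3-t\right]=a2^{a-1}-\psi(a,b).$$
Together with (4), this proves statement 2.

### 4.2. The linear strand

If $b\ge1$, then $H^1(\mathcal O(-b))=0$ and $H^0(\mathcal I_{\{i\}}(1-b))=0$. So (5) gives $H^1(\mathcal F)=0$.

Let $b=0$, and let $B_{ij}$ be the bifocal of cameras $i,j$. Then $H^1(\mathcal F)$ is the middle cohomology of
$$S_I\to\bigoplus_{i\in I}S_I\to\bigoplus_{\{i,j\}\subseteq I}S_I/B_{ij}S_{I\setminus\{i,j\}},\tag{6}$$
where the first map is the diagonal and the second takes differences.

If the centres in $I$ are collinear, then in suitable coordinates the $B_{ij}$ are the 2-minors of a generic $2\times a$ matrix. The complex (6) then also computes $\beta_{a-1,I}$ for the quotient by these minors. By the Eagon–Northcott resolution this is $a-1$.

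Otherwise, given distinct $i,j\in I$, choose $k\in I$ whose centre is off the line through $p_i$ and $p_j$. Relabel these cameras $1,2,3$, and extend $p_1,p_2,p_3$ to a basis of $V$ by a vector with index $0$. Let $x_{ir}$ be the $r$th dual coordinate, regarded as an element of $W_i$. The three bifocals are
$$x_{10}x_{23}-x_{13}x_{20},\qquad x_{20}x_{31}-x_{21}x_{30},\qquad x_{30}x_{12}-x_{32}x_{10}.$$
Giving large weight to $x_{23},x_{31},x_{12}$ makes their leading terms coprime. So they form a regular sequence.

Let $(f_i)$ be a cocycle in (6), and write $f_i-f_j=B_{ij}g_{ij}$. Then $B_{ij}g_{ij}+B_{jk}g_{jk}+B_{ki}g_{ki}=0$, so $g_{ij}\in(B_{jk},B_{ki})$. But $g_{ij}$ has degree zero in cameras $i$ and $j$, so $g_{ij}=0$. Every cocycle is therefore diagonal. This proves statement 1.

### 4.3. The top strand

The idea is to compute $H^3(\mathcal F)$ on the space of all $3\times4$ matrices.

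Put $j=4-b$ and $\mathcal G=\mathcal F^*\otimes\omega_X$, where $\omega_X=\mathcal O(-4)(2\sum D_i)$. Serre duality gives $h^3(\mathcal F)=h^0(\mathcal G)$. The restriction of $\mathcal G$ to $D_i\cong\mathbb P^2$ is a sum of copies of $\mathcal O(-2)$, $T_{\mathbb P^2}(-3)$ or $\mathcal O(-1)$, according as $m_i=0$, $1$ or $2$. No negative twist of these bundles has a section. So no section of $\mathcal G$ on $X^\circ=X\setminus\bigcup D_i$ has a pole along any $D_i$.

Let $\mathcal Q=(V\otimes\mathcal O)/\mathcal O(-1)$ on $\mathbb P^3$, so that $\det\mathcal Q\cong\mathcal O(1)$. On $X^\circ$ we have $\mathcal E_i^*=\mathcal Q/\mathcal Op_i$. Therefore
$$\beta_{|m|-3,m}=h^0\Big(X^\circ,\ \bigotimes_{i\in I}(\mathcal Q/\mathcal Op_i)\otimes(\det\mathcal Q)^{-j}\Big).$$

The frame bundle of $\mathcal Q|_{X^\circ}$ is the set $\Phi$ of surjections $\varphi:V\to\mathbb C^3$ whose kernel is not a centre. Its complement in $\operatorname{Hom}(V,\mathbb C^3)$ has codimension two. The sections above correspond to the regular sections
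$$\xi(\varphi)\in\bigotimes_{i\in I}\mathbb C^3/\langle\varphi(p_i)\rangle\qquad(\varphi\in\Phi)$$
satisfying $\xi(g\varphi)=\det(g)^{-j}g^{\otimes a}\xi(\varphi)$ for all $g\in GL_3$. Equivalently,
$$\xi\text{ is $SL_3$-equivariant and homogeneous of degree }a-3j.\tag{7}$$

**Lemma 2.** *Let $V'\subseteq V$ contain $p_i$ for all $i\in I$. Suppose that every nonempty subset of these vectors spanning a proper subspace of $V'$, of dimension $\rho$, has at most $3\rho-2$ elements. On $\mathbb P(\operatorname{Hom}(V',\mathbb C^3))$ consider the complex*
$$C_\bullet=\bigotimes_{i\in I}\big[\mathcal O(-1)\xrightarrow{\ \varphi(p_i)\ }\mathbb C^3\otimes\mathcal O\big],\qquad C_t=\bigoplus_{T\subseteq I,\ |T|=t}(\mathbb C^3)^{\otimes(a-t)}\otimes\mathcal O(-t).$$
*Then $C_\bullet$ is a resolution of a reflexive sheaf $\mathcal N$.*

*Proof.* At a scheme-theoretic point $x$, let $T$ be the set of $i$ for which $\varphi(p_i)$ vanishes. The factors with $i\notin T$ are split injections near $x$. So $(C_\bullet)_x$ is homotopy equivalent to a free complex of length $|T|$.

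If $T\neq\emptyset$, its vectors span a proper subspace of $V'$, of some dimension $\rho$. Then $x$ lies on a linear space of codimension $3\rho$. Hence in all cases
$$|T|\le\max(0,\dim\mathcal O_x-2).$$

By the acyclicity lemma [PS], a finite free complex over a local ring has no higher homology if its length is at most the depth of the ring and its higher homology has finite length. Applying this at a generic point of the support of the higher homology shows that this support is empty.

The Auslander–Buchsbaum formula now gives $\operatorname{depth}\mathcal N_x\ge\min(2,\dim\mathcal O_x)$ for all $x$. So $\mathcal N$ is reflexive. ∎

For $V'=V$, the hypothesis of Lemma 2 is exactly admissibility of $I$, which we now assume. The ambient space is $\mathbb P^{11}$. Sections of a reflexive sheaf extend uniquely across closed sets of codimension two. So (7) gives
$$\beta_{|m|-3,m}=\dim H^0\big(\mathbb P^{11},\mathcal N(a-3j)\big)^{SL_3}.$$
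Define
$$h_k=\dim\Big((\mathbb C^3)^{\otimes k}\otimes H^0(\mathbb P^{11},\mathcal O(k-3j))\Big)^{SL_3},\qquad g(a)=\sum_{k=0}^a(-1)^{a-k}\binom akh_k .$$
Note that $g(a)=0$ for $a<3j$. We use the hypercohomology spectral sequence of $C_\bullet(a-3j)$, whose twists are all at least $-3j$. Taking $SL_3$-invariants is exact.

If $b\ge1$, then $-3j\ge-9$, so no term has higher cohomology. Hence
$$\beta_{|m|-3,m}=g(a)\qquad(b\geq1).\tag{8}$$

If $b=0$, the only higher cohomology of any term is $H^{11}(C_a(a-12))=H^{11}(\mathcal O(-12))$. This is the trivial one-dimensional representation, and it lies in total degree $11-a$. For $a\le10$ no term has a global section, so $H^0(\mathcal N(a-12))=0$. For $a\ge11$ nothing lies in positive total degree, so $H^0$ is given by the Euler characteristic. Hence
$$\beta_{|m|-3,m}=\begin{cases}0,&a\le10,\\ g(a)-(-1)^a,&a\ge11,\end{cases}\qquad(b=0).\tag{9}$$

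### 4.4. Evaluating $g(a)$

Schur–Weyl duality and the Cauchy formula give
$$h_k=\sum_\lambda f^\lambda\,\dim\mathbb S_{\lambda-(j,j,j)}V.$$
The sum is over partitions $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $k$ with $\lambda_3\ge \max(j,0)$, and $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

Put $s=j-1=3-b$, $l=(\lambda_1+2,\lambda_2+1,\lambda_3)$ and $\Delta(l)=\prod_{u<v}(l_u-l_v)$. The dimension formulas of Frobenius and Weyl read
$$f^\lambda=\frac{k!\,\Delta(l)}{l_1!\,l_2!\,l_3!},\qquad \dim\mathbb S_{\lambda-(j,j,j)}V=\frac{\Delta(l)\prod_u(l_u-s)}{12}.$$
With $c_r=(r-s)x^r/r!$, we obtain
$$\sum_ag(a)\frac{x^a}{a!}=\frac{e^{-x}}{12x^3}\sum_l\Delta(l)^2c_{l_1}c_{l_2}c_{l_3}.\tag{10}$$
Since $c_s=0$, we may let $l$ run over all three-element sets of nonnegative integers with no element smaller than $s$.

Apply inclusion–exclusion to this last condition. Each set $\Sigma$ of nonnegative integers smaller than $s$ contributes $(-1)^{|\Sigma|}$ times the sum over all $l\supseteq\Sigma$. Write $\theta=x\,d/dx$.

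**The empty set.** Dropping the condition on $l$ replaces $h_k$ by a polynomial in $j$, which agrees with $h_k$ for $j\le0$. The frame bundle description, applied on all of $\mathbb P^3$, shows that $h_k=h^0(\mathbb P^3,\mathcal Q^{\otimes k}(-j))$. By Serre vanishing, the polynomial is $\chi(\mathcal Q^{\otimes k}(-j))$. In K-theory, $[\mathcal Q]-1=3-[\mathcal O(-1)]$. So the contribution to $g(a)$ is
$$\sum_t(-1)^t\binom at3^{a-t}\chi(\mathcal O_{\mathbb P^3}(-j-t))=\psi(a,b).$$
For $b\ge3$ this is the only contribution.

**Singletons.** Define cubics $q_t$ by $(\theta-t)^2(\theta-s)e^x=q_te^x$. For a series $w=\sum w_rx^r$ we have
$$\sum_{r>r'}(r-r')^2w_rw_{r'}x^{r+r'}=w\,\theta^2w-(\theta w)^2.$$
Taking $w=q_te^x$, we see that the sets $\Sigma=\{t\}$ together contribute $e^x\Pi_s$ to (10), where
$$\Pi_s=\frac1{12x^3}\sum_{t=0}^{s-1}(s-t)\frac{x^t}{t!}\Big(xq_t^2+q_t\,\theta^2q_t-(\theta q_t)^2\Big).$$
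Expanding gives:

| $s$ | $q_0,\dots,q_{s-1}$ | $\Pi_s$ |
|---|---|---|
| 1 | $x^3+2x^2$ | $(x^4+4x^3+6x^2)/12$ |
| 2 | $x^3+x^2-x$; $\ x^3-x^2+2x-2$ | $(x^5+8x^3-24x)/12$ |
| 3 | $x^3-2x$; $\ x^3-2x^2+3x-3$; $\ x^3-4x^2+10x-12$ | $(x^6-4x^5+22x^4-32x^3-144x+72)/24$ |

The coefficient of $x^a/a!$ in $x^re^x$ is $r!\binom ar$. So the contribution to $g(a)$ is $P_b(a)$.

**Pairs.** A set $\Sigma=\{t,t'\}$ contributes
$$\frac{e^{-x}}{12x^3}(t-t')^2c_tc_{t'}\cdot(\theta-t)^2(\theta-t')^2(\theta-s)e^x .$$
This is a polynomial of degree $t+t'+2\le5$. It does not affect $g(a)$ for $a\ge6$.

**The triple.** The set $\{0,1,2\}$ occurs only for $b=0$. It contributes $-4c_0c_1c_2\,e^{-x}/(12x^3)=e^{-x}$.

Thus, for $a\ge6$,
$$g(a)=\psi(a,b)+P_b(a)\quad(b=1,2),\qquad g(a)=\psi(a,0)+P_0(a)+(-1)^a\quad(b=0).$$
Substituting in (8) and (9) proves statement 3.

### 4.5. Admissibility is necessary

Suppose $n\ge9$ and the centres are not admissible. If five centres are collinear, let $I$ index them. Otherwise let $I$ index eight coplanar centres. Let $V'$ be the span of the $p_i$ with $i\in I$, and put $j=\dim V'\in\{2,3\}$. Then $a=3j-1$. Let $J$ consist of $b=4-j$ further cameras.

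Lemma 2 applies on $\mathbb P(\operatorname{Hom}(V',\mathbb C^3))=\mathbb P^a$. The only nonzero cohomology of any term of $C_\bullet(-1)$ is $H^a(C_a(-1))=\mathbb C$. Hence $H^0(\mathcal N(-1))$ is one-dimensional, and so it is $SL_3$-invariant.

Pull a nonzero section back along the dominant map $\varphi\mapsto\varphi|_{V'}$. Since $\mathcal N$ is torsion-free, this gives a nonzero equivariant section on $\Phi$ of degree $-1=a-3j$. By (7), $\beta_{|m|-3,m}>0$. On the other hand, $\gamma(5,2)=\gamma(8,1)=0$. This completes the proof of Theorem C. ∎

## References

[AB] F. Ardila, A. Boocher, *The closure of a linear space in a product of lines*, arXiv:1312.6874.

[APT] S. Agarwal, A. Pryhuber, R. R. Thomas, *Ideals of the multiview variety*, IEEE Trans. Pattern Anal. Mach. Intell. (2021), arXiv:1812.09470.

[AST] C. Aholt, B. Sturmfels, R. Thomas, *A Hilbert scheme in computer vision*, Canad. J. Math. 65 (2013), arXiv:1107.2875.

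[Br] M. Bråtelund, *Critical configurations for three projective views*, arXiv:2112.05478.

[CDG] A. Conca, E. De Negri, E. Gorla, *Cartwright–Sturmfels ideals associated to graphs and linear spaces*, J. Comb. Algebra 2 (2018), 231–257.

[CH] A. Conca, J. Herzog, *Castelnuovo–Mumford regularity of products of ideals*, Collect. Math. 54 (2003), 137–152.

[DKT] T. Duff, J. Kendrick, R. R. Thomas, *Universal Gröbner bases of (universal) multiview ideals*, arXiv:2509.12376.

[La] R. Lazarsfeld, *A sampling of vector bundle techniques in the study of linear series*, in Lectures on Riemann Surfaces, World Scientific, 1989.

[Li] B. Li, *Images of rational maps of projective spaces*, Int. Math. Res. Not. (2018), arXiv:1310.8453.

[PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973), 47–119.
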